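\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{questionD}{Question D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
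\newcommand{\Xr}{X_{\mathrm{reg}}}

\title{On smooth ambient spaces of varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study whether a projective variety with isolated singularities lies on a smooth variety whose dimension is that of its largest Zariski tangent space. We prove that this is so for local complete intersections and in dimension at most three, and we give counterexamples in every higher dimension.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification}: 14E25, 14B05, 14J60}
\footnotetext{\textit{Keywords}: embedding dimension, isolated singularity, Lefschetz theorem.}}

\section{Introduction}

The Bertini theorem of Altman and Kleiman \cite{AK79} gives a condition, in terms of Zariski tangent spaces, for a subscheme of a smooth projective variety to lie on a smooth hypersurface section. Let $X$ be a complex projective variety of dimension $n$ with isolated singularities. Write $e(X)$ for the largest dimension of a Zariski tangent space of $X$, and $\nu(X)$ for the least dimension of a smooth variety containing $X$ as a closed subvariety. Repeated use of that theorem gives the second inequality in
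\begin{equation}\label{eq:AK}
e(X) \leq \nu(X) \leq \max\{2n, \, e(X)\}.
\end{equation}
The first inequality is the only local constraint, since each point of $X$ has a neighbourhood which embeds in a smooth variety of dimension $e(X)$. The problem is whether there are global constraints too, in other words whether $\nu(X)=e(X)$. For a threefold with one node, for instance, \eqref{eq:AK} provides an ambient sixfold, whereas one would hope for a fourfold.

Earlier work deals mainly with two neighbouring situations. Holme \cite{Ho75} studied the obstructions to embedding a singular variety in a projective space. For non-isolated hypersurface singularities, a variety need not be a divisor in any smooth variety (see \cite{Ka94}), and the question of when it is one was raised by Tziolas \cite[Problem 2.4]{Tz10} and, for simple normal crossings, by Koll\'ar \cite[Questions 68 and 69]{Ko12}. Koll\'ar also points out that the answer might depend on whether the ambient space is required to be projective. We do not treat non-isolated singularities here. For isolated ones we know of no general result beyond \eqref{eq:AK}.

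Our first result reduces the problem to one about vector bundles, and shows that analytic and projective ambient spaces give the same answer (Theorem \ref{thm:criterion}).

\begin{theoremA}
Let $X$ be a singular projective variety with isolated singularities and let $m$ be a positive integer. The following are equivalent:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $X$ embeds in a complex manifold of dimension $m$;
\item[$\boldsymbol{(ii)}$] $\Omega_X$ is a quotient of a vector bundle of rank $m$;
\item[$\boldsymbol{(iii)}$] $X$ embeds in a smooth, projective, rational variety of dimension $m$.
\end{itemize}
\end{theoremA}

From it we obtain a positive answer in two cases (Theorems \ref{thm:lci} and \ref{thm:threefolds}).

\begin{theoremB}
Let $X$ be a singular projective variety with isolated singularities. If $X$ is a local complete intersection, or if $\dim X \leq 3$, then $X$ embeds in a smooth projective variety of dimension $e(X)$.
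\end{theoremB}

In particular, every projective variety with isolated hypersurface singularities is a divisor in a smooth projective variety. When $\dim X \leq 3$ the singularities are arbitrary, and $X$ need not be normal.

The restriction on the dimension is necessary. Moreover, from dimension five on, the upper bound in \eqref{eq:AK} can be attained even if $e(X)<2n$ (Theorem \ref{thm:examples}).

\begin{theoremC}
For every $n \geq 4$ there is a projective variety $X$ of dimension $n$ with a single singular point, analytically isomorphic to the vertex of the cone over the Segre variety $\PP^1 \times \PP^{n-2}$, such that
\begin{equation*}
\nu(X) > e(X)=2n-2.
\end{equation*}
For $n \geq 5$ one has $\nu(X)=2n$.
\end{theoremC}

Thus the equality $\nu(X)=e(X)$ holds for all projective $n$-folds with isolated singularities if and only if $n \leq 3$. We do not know whether the bound $2n$ is attained in the same way by fourfolds.

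\begin{questionD}
Does every projective fourfold $X$ with isolated singularities and $e(X) \leq 7$ embed in a smooth sevenfold?
\end{questionD}

Section \ref{sec:prelim} contains the known results that we use and two elementary lemmas. In Section \ref{sec:conormal} we attach to the singularities of $X$ a sheaf which plays the role of the conormal bundle of the desired embedding. Theorem A is proved in Section \ref{sec:criterion} and Theorem B in Section \ref{sec:applications}. The examples of Theorem C are constructed in Section \ref{sec:examples}.

\bigskip

\textbf{Notation and conventions.} The ground field is $\CC$. Varieties are integral and separated, embeddings are closed, and neighbourhoods are Zariski open. Throughout, $X$ is a projective variety of dimension $n$ whose singular locus $\Sigma$ is finite and non-empty, so that $e(X)>n$. We set $\Xr=X \setminus \Sigma$. A \emph{punctured neighbourhood} of $\Sigma$ is a set $V \setminus \Sigma$, where $V$ is a neighbourhood of $\Sigma$. The notation $\PP(\mathcal{E})$ refers to rank one quotients.

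\section{Preliminaries}\label{sec:prelim}

The first two statements are needed only in Section \ref{sec:examples}. We begin with the theorems of Lefschetz and Noether--Lefschetz.

\begin{theorem}\label{thm:lefschetz}
Let $L$ be a very ample divisor on a smooth projective variety $T$ of dimension $n+1$, with $h^0(K_T+L)>h^0(K_T)$, and let $Y \in |L|$ be very general. If $2j \leq n$, every Hodge class in $H^{2j}(Y, \ZZ)$ is the restriction of a Hodge class in $H^{2j}(T, \ZZ)$.
\end{theorem}

\begin{proof}
The restriction map is bijective for $2j<n$, and injective with torsion-free cokernel for $2j=n$. In the latter case the $(n,0)$-part of the vanishing cohomology has dimension $h^0(K_T+L)-h^0(K_T)>0$. Since the monodromy representation is irreducible, the vanishing cohomology of $Y$ contains no non-zero Hodge class. See \cite[Chapters 1--3]{Vo03}.
\end{proof}

\begin{theorem}[Koll\'ar]\label{thm:kollar}
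Let $r \geq 3$ and $N \geq 1$. On a very general hypersurface of degree $(r!\,N)^r$ in $\PP^{r+1}$, every subvariety of positive dimension has degree divisible by $N$.
\end{theorem}

\begin{proof}
Taking linear sections, we reduce to curves. For these see \cite{Ko92} and, for arbitrary $r$, \cite[Section 2]{Pa21}.
\end{proof}

\begin{lemma}\label{lem:semilocal}
Two coherent sheaves on a quasi-projective variety whose stalks are isomorphic at each point of a finite set $P$ are isomorphic on a neighbourhood of $P$.
\end{lemma}

\begin{proof}
On an affine neighbourhood of $P$, choose a homomorphism congruent to the given isomorphism modulo $\mathfrak{m}_p$ for all $p \in P$. It is surjective at $p$ by Nakayama's lemma, and a surjection between isomorphic noetherian modules is bijective.
\end{proof}

For elements $a,b,c$ of a ring $R$ we put
\begin{equation*}
Q(a,b,c)=R^3/R\cdot(a,b,c).
\end{equation*}
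If $R$ is local and $a,b,c$ is a regular sequence, the isomorphism class of this module depends only on the ideal $(a,b,c)$, because two minimal systems of generators differ by an invertible matrix.

\begin{lemma}\label{lem:projection}
Let $m \geq e(X)$, embed $X$ in $\PP^r$ with $r>m$, and let $f \colon X \to \PP^m$ be a general linear projection. Denote by $\delta \colon f^*\Omega_{\PP^m} \to \Omega_X$ the induced map.
\begin{itemize}
\item[$\boldsymbol{(i)}$] The finite morphism $f$ is an embedding over a neighbourhood of $f(\Sigma)$.
\item[$\boldsymbol{(ii)}$] If $m \geq 2n$, then $\delta$ is surjective.
\item[$\boldsymbol{(iii)}$] If $n=3$ and $m=5$, then $\delta$ is surjective outside a finite set $Z \subset \Xr$ of even cardinality. At each point of $Z$ the stalk of $\ker \delta$ is isomorphic to $Q(a,b,c)$, where $a,b,c$ is a regular system of parameters.
\end{itemize}
\end{lemma}

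\begin{proof}
The centre $\Lambda$ of the projection is disjoint from $X$. A subscheme of length two of $X$ fails to be embedded by $f$ exactly when the line it spans meets $\Lambda$. This is a Schubert condition of codimension $m$, and the Schubert variety is smooth at the lines not contained in $\Lambda$. So Kleiman's transversality theorem \cite{Kl74} applies.

The subschemes of length two that meet $\Sigma$ form a family of dimension $\max\{n, e(X)-1\}<m$. Hence they are all embedded, and the scheme-theoretic fibre of $f$ through any $p \in \Sigma$ is the reduced point $p$. This gives $\boldsymbol{(i)}$. The non-reduced subschemes of length two of $\Xr$ form a smooth divisor $\Delta$ in the smooth $2n$-fold $\mathrm{Hilb}^2(\Xr)$. As $\dim \Delta=2n-1$, we get $\boldsymbol{(ii)}$.

In case $\boldsymbol{(iii)}$ the subschemes that are not embedded form a possibly empty smooth curve $\Theta \subset \mathrm{Hilb}^2(\Xr)$, transverse to $\Delta$. It is complete, being closed in $\mathrm{Hilb}^2(X)$. The divisor $\Delta$ is the branch locus of the double cover given by the blow-up of $\Xr \times \Xr$ along the diagonal, so its class is divisible by $2$. Therefore $\Theta \cap \Delta$ consists of an even number of reduced points. These are the tangent directions killed by $df$. Since there are finitely many, $\delta$ has rank $2$ at the corresponding points of $X$, and we let $Z$ be the set of these points. Near one of them, $\delta$ is the direct sum of the identity of $\cO^2$ and of a map $(a,b,c) \colon \cO^3 \to \cO$. The scheme $\Theta \cap \Delta$ is locally isomorphic to $\{a=b=c=0\}$, so $a,b,c$ is a regular system of parameters. The Koszul complex now gives $\ker \delta \cong Q(a,b,c)$.
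\end{proof}

\section{The local conormal sheaf}\label{sec:conormal}

\begin{definition}\label{def:K}
Let $m \geq e(X)$. On a small affine neighbourhood $V$ of $\Sigma$ choose a surjection $\cO_V^m \to \Omega_V$, and call $\cK_m$ its kernel. We say that $\cK_m$ \emph{extends} if some vector bundle on $\Xr$ is isomorphic to $\cK_m$ on a punctured neighbourhood of $\Sigma$.
\end{definition}

Such a bundle has rank $m-n$. The definition does not depend on the choices, by the following remark.

\begin{proposition}\label{prop:K}
Let $\mathcal{E}$ be a vector bundle of rank $m$ on a neighbourhood of $\Sigma$. The kernel of any surjection $\mathcal{E} \to \Omega_X$ is isomorphic to $\cK_m$ near $\Sigma$. In particular, if a neighbourhood of $\Sigma$ is embedded in a smooth $m$-fold, its conormal sheaf is isomorphic to $\cK_m$ on a punctured neighbourhood of $\Sigma$.
\end{proposition}

\begin{proof}
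Over a local ring, a surjection from a finite free module onto a given module is the direct sum of a minimal free cover and of a zero map. Hence the two kernels have isomorphic stalks along $\Sigma$, and Lemma \ref{lem:semilocal} applies. The last assertion holds because the conormal sequence is exact on the left over $\Xr$.
\end{proof}

\begin{example}\label{ex:lci}
Suppose that $X$ is a local complete intersection. By Lemma \ref{lem:projection} a neighbourhood of $\Sigma$ embeds in a smooth $m$-fold. The conormal sheaf is locally free, hence free near $\Sigma$. So $\cK_m$ extends, as the trivial bundle, for every $m \geq e(X)$.
\end{example}

\begin{example}\label{ex:segre}
For $n \geq 3$, the matrices
\begin{equation}\label{eq:matrix}
\begin{pmatrix} x_1 & \cdots & x_{n-1} \\ y_1 & \cdots & y_{n-1} \end{pmatrix}
\end{equation}
of rank at most one form the cone over the Segre variety $\PP^1 \times \PP^{n-2}$. It is normal of dimension $n$, and its vertex is an isolated singularity of embedding dimension $2n-2$. For the projective cone in $\PP^{2n-2}$ the sheaf $\cK_{2n-2}$ extends, as the conormal bundle. For the varieties of Theorem C, which have the same singularity, it does not. So extendability is not determined by the analytic type of the singular points.
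\end{example}

\section{An embedding criterion}\label{sec:criterion}

The next statement contains Theorem A. We start from an ambient variety that is smooth near $\Sigma$, and we make it smooth along the rest of $X$ by an affine modification in the sense of \cite{KZ99}, similar to the dilatations in N\'eron's smoothening process \cite[Chapter 3]{BLR90}. Rescaling by a high power of an equation in order to clear poles, as we do here and in Proposition \ref{prop:removal}, is also familiar from Gromov's localization of algebraic sprays \cite{Gr89}.

\begin{theorem}\label{thm:criterion}
Let $m \geq e(X)$. Conditions $\boldsymbol{(i)}$, $\boldsymbol{(ii)}$, $\boldsymbol{(iii)}$ of Theorem A are equivalent to each other and to
\begin{itemize}
\item[$\boldsymbol{(iv)}$] $\cK_m$ extends.
\end{itemize}
\end{theorem}

For $m<e(X)$ the three conditions of Theorem A are all false.

\begin{proof}
Clearly $\boldsymbol{(iii)}$ implies $\boldsymbol{(i)}$. If $X$ lies in a complex manifold $M$, the surjection $\Omega_M|_X \to \Omega_X$ is algebraic by GAGA, so $\boldsymbol{(i)}$ implies $\boldsymbol{(ii)}$. The kernel of a surjection as in $\boldsymbol{(ii)}$ is locally free on $\Xr$, so $\boldsymbol{(ii)}$ implies $\boldsymbol{(iv)}$ by Proposition \ref{prop:K}. We now assume $\boldsymbol{(iv)}$ and prove $\boldsymbol{(iii)}$.

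\medskip

\emph{Step 1: a singular ambient variety.} Take $X \subset \PP^r$ and $f \colon X \to \PP^m$ as in Lemma \ref{lem:projection}. Let $W_0 \subset \PP^m$ be the complement of a hypersurface that misses $f(\Sigma)$, and set $V=f^{-1}(W_0)$. If $W_0$ is small enough, then:
\begin{itemize}
\item $f$ embeds $V$ in $W_0$, with ideal sheaf $\cJ_0$ say;
\item $\cJ_0/\cJ_0^2$ is isomorphic on $V \setminus \Sigma$ to the bundle given by $\boldsymbol{(iv)}$;
\item $V$ lies in the complement $\mathbb{A}^r$ of a hyperplane of $\PP^r$.
\end{itemize}
By the second property, $\cJ_0/\cJ_0^2$ extends to a coherent sheaf $\cN$ on $X$ that is locally free of rank $m-n$ on $\Xr$.

Since $W_0$ is affine, the inclusion $V \subset \mathbb{A}^r$ extends to a morphism $W_0 \to \mathbb{A}^r$. Let $W \subset \PP^m \times \PP^r$ be the closure of its graph. It is a projective variety, and there is an open immersion $j \colon W_0 \to W$ whose complement is the support of an effective Cartier divisor $D$, pulled back from $\PP^m$. The closure of $V$ in $W$ is the graph of $f$. We identify it with $X$, so that its ideal sheaf is
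\begin{equation}\label{eq:J}
\cJ=\cO_W \cap j_*\cJ_0 \subset j_*\cO_{W_0}.
\end{equation}
Note that $X \cap D \subset \Xr$.

\medskip

\emph{Step 2: the modification.} As $\cN$ is locally free along $X \cap D$, it is a subsheaf of $j_*(\cJ_0/\cJ_0^2)$. The morphism $j$ is affine, so the map $j_*\cJ_0 \to j_*(\cJ_0/\cJ_0^2)$ is surjective. The inverse image of $\cN$ is quasi-coherent, hence is the union of its coherent subsheaves. A sufficiently large one, say $\cF$, satisfies $\cF|_{W_0}=\cJ_0$ and fits into an exact sequence
\begin{equation*}
0 \longrightarrow \cF_1 \longrightarrow \cF \longrightarrow \cN \longrightarrow 0, \qquad \cF_1|_{W_0}=\cJ_0^2.
\end{equation*}
We form products and twists by $D$ inside $j_*\cO_{W_0}$. The coherent sheaves $\cJ$ and $\cF$ agree on $W_0$, and so do $\cF_1$ and $\cF^2$. Hence for $k \gg 0$ we have
\begin{equation}\label{eq:inclusions}
\cJ \subset \cF(kD), \qquad \cF_1 \subset \cF^2(kD).
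\end{equation}
Fix such a $k$ and put
\begin{equation*}
\cG=\cF(kD), \qquad \cI=\sum_{i \geq 1} \cG^i, \qquad \mathcal{A}=\cO_W+\cI, \qquad M'=\mathrm{Spec}_W\, \mathcal{A}.
\end{equation*}
Then $M'$ is an integral quasi-projective variety containing $W_0$ as an open subset. In particular it is rational of dimension $m$. We have $\cJ \subset \cI \subset j_*\cJ_0$, so \eqref{eq:J} gives $\cO_W \cap \cI=\cJ$ and $\mathcal{A}/\cI=\cO_X$. Thus $X$ is a closed subvariety of $M'$, with ideal $\cI$.

\medskip

\emph{Step 3: smoothness.} The variety $M'$ is smooth along $V$, because $V \subset W_0$. Let $x \in X \cap D$. Since $\cI=\cG+\cI^2$, the sheaf $\cG$ surjects onto $\cI/\cI^2$. By \eqref{eq:inclusions},
\begin{equation*}
\cF_1(kD) \subset \cF^2(2kD)=\cG^2 \subset \cI^2.
\end{equation*}
Hence $\cI/\cI^2$ is a quotient of $\cN(kD)$, and it is generated at $x$ by $m-n$ elements. As $X$ is smooth at $x$, we obtain
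\begin{equation*}
\dim T_xM' \leq n+(m-n)=m.
\end{equation*}
So $X$ is contained in the smooth locus of $M'$. By Hironaka's theorem this locus is an open subset of a smooth projective variety, and $\boldsymbol{(iii)}$ follows.
\end{proof}

\section{Applications}\label{sec:applications}

Combining Theorem \ref{thm:criterion} with Example \ref{ex:lci}, we get the first half of Theorem B.

\begin{theorem}\label{thm:lci}
If $X$ is a local complete intersection, then it embeds in a smooth, projective, rational variety of dimension $e(X)$.
\end{theorem}

\begin{corollary}
A singular projective surface with Du Val singularities is a divisor in a smooth, projective, rational threefold. A singular projective threefold with Gorenstein terminal singularities is a divisor in a smooth, projective, rational fourfold.
\end{corollary}

\begin{proof}
These are isolated hypersurface singularities, see \cite{Re87}.
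\end{proof}

For the second half, the essential case is $n=3$ and $e(X)=5$, where we must find a bundle of rank two on $\Xr$. Lemma \ref{lem:projection} provides a sheaf with an even number of unwanted singular points, and we remove them in two steps. Rank two bundles on smooth projective threefolds were constructed by B\u{a}nic\u{a} and Putinar \cite{BP87}; here we have the additional constraint that nothing may change near $\Sigma$.

\begin{proposition}\label{prop:squares}
Assume $n=3$ and $e(X) \leq 5$. There are a finite set $P \subset \Xr$ and a coherent sheaf $\cF'$ on $X$ such that:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $\cF' \cong \cK_5$ near $\Sigma$;
\item[$\boldsymbol{(ii)}$] $\cF'$ is locally free of rank $2$ on $\Xr \setminus P$;
\item[$\boldsymbol{(iii)}$] for $p \in P$ we have $\cF'_p \cong Q(a,b,c^2)$, where $a,b,c$ is a regular system of parameters at $p$.
\end{itemize}
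\end{proposition}

\begin{proof}
Let $\cF=\ker \delta$ and $Z$ be as in Lemma \ref{lem:projection}, part $\boldsymbol{(iii)}$. By Proposition \ref{prop:K}, $\cF \cong \cK_5$ near $\Sigma$. Choose $l$ such that $\cF(l-1)$ is globally generated, and let $s$ be a general section of $\cF(l)$.

On $U=\Xr \setminus Z$ the global sections of $\cF(l)$ generate $1$-jets, so the zero scheme $\Gamma_0$ of $s$ in $U$ is a non-empty smooth curve. It is also irreducible. Indeed, global sections take arbitrary values at two distinct points of $U$, so the variety of triples $(s,x,y)$ with $x \neq y$ in $U$ and $s(x)=s(y)=0$ is irreducible. Hence the generic zero scheme has irreducible square over its field of definition, which means that it is geometrically irreducible.

Let $\Gamma$ be the closure of $\Gamma_0$ in $X$. At $p \in Z$ we have $s \notin \mathfrak{m}_p\cF_p$. After a change of basis we may therefore assume that $\cF_p=Q(a,b,c)$, with $a,b,c$ a regular system of parameters, and that $s$ is the class of $(0,0,1)$. Then $\Gamma$ is given near $p$ by $a=b=0$. So $\Gamma$ contains $Z$ and is smooth outside $\Sigma$.

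Let $d$ be large and even. Since $|Z|$ is even, the line bundle $\cO_\Gamma(d)(-Z)$ has even degree. The group $\mathrm{Pic}^0\,\Gamma$ is divisible, so this bundle has a square root, which is very ample because its degree is large. A general section $\tau$ of the square root has simple zeros, none of them in $\Sigma \cup Z$. Let $\tau_Z$ be the canonical section of $\cO_\Gamma(Z)$. By Serre vanishing there is $g \in H^0(X, \cO_X(d))$, non-zero at every point of $\Sigma$, such that $g|_\Gamma=\tau^2\tau_Z$. Define
\begin{equation*}
\cF'=\mathrm{coker}\big( (s,g) \colon \cO_X(-l) \longrightarrow \cF \oplus \cO_X(d-l) \big), \qquad P=Z \cup \{\tau=0\}.
\end{equation*}
Where $g \neq 0$ we have $\cF' \cong \cF$, which gives $\boldsymbol{(i)}$. On $\Xr \setminus P$ the sheaf $\cF$ is locally free and $(s,g)$ has no zeros, which gives $\boldsymbol{(ii)}$.

At a zero $p$ of $\tau$ we have $s=(a,b)$, where $a,b$ generate the ideal of $\Gamma$, and $\cF'_p \cong Q(a,b,g)$. If $c$ restricts to a uniformizer on $\Gamma$, then $(a,b,g)=(a,b,c^2)$. At $p \in Z$, the module $\cF'_p$ is the quotient of $\cO_{X,p}^4$ by $(a,b,c,0)$ and $(0,0,1,g)$, so it is isomorphic to $Q(a,b,cg)$. Here $g|_\Gamma$ has a simple zero, hence $(a,b,cg)=(a,b,c^2)$. This proves $\boldsymbol{(iii)}$.
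\end{proof}

The advantage of the module $Q(a,b,c^2)$ is that, away from the closed point, it is a symplectic reduction of a free module of rank four.

\begin{proposition}\label{prop:removal}
Let $\cF'$ be as in Proposition \ref{prop:squares}. There is a vector bundle on $\Xr$ isomorphic to $\cF'$ on a punctured neighbourhood of $\Sigma$.
\end{proposition}

\begin{proof}
Choose functions $x,y,z$ near $P$ that are congruent to $a,b,c$ modulo $\mathfrak{m}_p^2$ at each $p \in P$. Then $(x,y,z^2)=(x,y)+\mathfrak{m}_p^2=(a,b,c^2)$ at $p$. By Lemma \ref{lem:semilocal} there is a hypersurface section $D \subset X$, containing $\Sigma$ and missing $P$, such that on $V=X \setminus D$ the functions $x,y,z$ are regular and generate the ideal of $P$, and $\cF'|_V \cong Q(x,y,z^2)$.

Endow $\cO_V^4$ with the symplectic form $u_1v_2-u_2v_1+u_3v_4-u_4v_3$, and let $\sigma=(x,y,z,0)$. On $V \setminus P$ the Koszul complex shows that $\sigma^\perp/\sigma$ is generated by
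\begin{equation*}
w_1=(z,0,0,y), \qquad w_2=(0,z,0,-x), \qquad w_3=(0,0,1,0).
\end{equation*}
Since $xw_1+yw_2+z^2w_3=z\sigma$, we get a surjection of rank two bundles, hence an isomorphism
\begin{equation}\label{eq:reduction}
\cF' \cong \sigma^\perp/\sigma \qquad \textrm{on } V \setminus P.
\end{equation}
The symplectic form then trivializes $\wedge^2\cF'$ on $V \setminus P$. Use this trivialization to glue $\cO_V$ and $\wedge^2\cF'|_{X \setminus P}$ into a coherent sheaf $\cL$ on $X$. It is invertible on $\Xr$.

Cover $X \setminus P$ by affine open sets $U_0, \ldots, U_q$, with $\Sigma \subset U_0$ and $U_i \subset \Xr$ for $i>0$. On the affine set $U_i \cap V$ the section $\sigma$ has no zeros, so it is part of a hyperbolic pair. This gives an isometry
\begin{equation*}
\phi_i \colon \cO^4 \longrightarrow \cO \oplus \cF' \oplus \cL \qquad \textrm{on } U_i \cap V,
\end{equation*}
which sends $\sigma$ to $(1,0,0)$ and induces \eqref{eq:reduction}. Here the target carries the $\cL$-valued form
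\begin{equation}\label{eq:form}
\langle (\lambda, v, \mu), \, (\lambda', v', \mu') \rangle=\lambda\mu'-\lambda'\mu+v \wedge v'.
\end{equation}
The automorphisms $\phi_i\phi_j^{-1}$ are unipotent and triangular. Their off-diagonal entries are maps $\cF' \to \cO$, $\cL \to \cF'$ and $\cL \to \cO$ on $U_i \cap U_j$, with poles along $D$ only. For $k \gg 0$ they are therefore regular automorphisms, on the whole of $U_i \cap U_j$, of the sheaf
\begin{equation}\label{eq:twisted}
\cO(kD) \oplus \cF' \oplus \cL(-kD).
\end{equation}
So we can glue $\cO_V^4$ and the restrictions of \eqref{eq:twisted} to the $U_i$ into a coherent sheaf $\cB$ on $X$. Formula \eqref{eq:form} also defines an $\cL$-valued form on \eqref{eq:twisted}, and the gluing maps preserve it. Hence $\cB|_{\Xr}$ is a vector bundle of rank $4$ with a non-degenerate alternating form.

Take $d$ such that $\cB(d)$ is globally generated, and let $t$ be a general section. Since $4>\dim X$, it has no zeros on $\Xr$. So it spans a line subbundle of $\cB|_{\Xr}$, and $t^\perp/t$ is a vector bundle of rank $2$ on $\Xr$. Moreover, the first component of $t$ in the decomposition \eqref{eq:twisted} on $U_0$ is non-zero at each point of $\Sigma$. Trivializing $\cO(kD)$ and $\cO(d)$ near $\Sigma$, we may write $t=(1,v_0,\mu_0)$. On a punctured neighbourhood of $\Sigma$ we then have
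\begin{equation*}
t^\perp/t \cong \{(0,v,\mu) \, : \, \mu+v_0 \wedge v=0\} \cong \cF'. \qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:threefolds}
If $n \leq 3$, then $X$ embeds in a smooth, projective, rational variety of dimension $e(X)$.
\end{theorem}

\begin{proof}
If $e(X) \geq 2n$, apply part $\boldsymbol{(ii)}$ of Lemma \ref{lem:projection} and Theorem \ref{thm:criterion}. If $e(X)=n+1$, then $X$ has hypersurface singularities and Theorem \ref{thm:lci} applies. The only other possibility is $n=3$ and $e(X)=5$. In that case $\cK_5$ extends by Propositions \ref{prop:squares} and \ref{prop:removal}, and we use Theorem \ref{thm:criterion} again.
\end{proof}

\section{Non-embeddable examples}\label{sec:examples}

From now on $n \geq 4$. We will obtain $X$ by contracting a rational curve in a smooth projective $n$-fold $Y$. An embedding of $X$ in low dimension would force certain Chern numbers on $Y$ to be $1$ or $-2$, and we choose $Y$ so that Riemann--Roch forbids these values. Divisibility arguments of this kind were used in \cite{PSP08} and \cite{De08} to rule out vector bundles with a section vanishing at a single point.

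\begin{definition}
A smooth projective $n$-fold $Y$ is \emph{$N$-divisible} if $N$ divides $\alpha \cdot \beta$ whenever $\alpha \in \mathrm{CH}^j(Y)$, $\beta \in \mathrm{CH}^{n-j}(Y)$ and $2 \leq j \leq n-2$.
\end{definition}

\begin{lemma}\label{lem:RR}
There is a positive integer $N$, depending only on $n$, such that for every $N$-divisible $n$-fold $Y$ and every $\xi \in K^0(Y)$:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $D \cdot c_{n-1}(\xi)$ is even for every divisor $D$;
\item[$\boldsymbol{(ii)}$] if $n \geq 5$, the degree of $c_n(\xi)$ is divisible by $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective variety of dimension $r \geq 3$ and let $\xi \in K^0(Z)$ have Chern classes $c_i$. The Chern character of $\eta=\xi-\det \xi-(\mathrm{rk}\,\xi-1)\cO_Z$ vanishes in degrees $0$ and $1$. Newton's identities and the Hirzebruch--Riemann--Roch theorem give
\begin{equation}\label{eq:RR}
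(-1)^{r-1}(r-1)!\,\chi(\eta)=c_r-c_1c_{r-1}-\frac{r-1}{2}\,c_1(Z)c_{r-1}+R_r,
\end{equation}
where $R_r$ is a universal polynomial with rational coefficients in the classes $c_i$ and $c_i(Z)$ with $i \leq r-2$. Let $N$ be $12$ times a common denominator of the coefficients of $R_{n-1}$ and $R_n$.

On an $N$-divisible $Y$, any monomial of degree $n$ in algebraic classes of codimension between $1$ and $n-2$ is divisible by $N$. Indeed, either one of its factors or a product of two of them has codimension between $2$ and $n-2$. Applying \eqref{eq:RR} to the restriction of $\xi$ to a smooth very ample divisor $D \subset Y$, and using $c(D)=c(Y)(1+D)^{-1}|_D$, we find
\begin{equation*}
D \cdot c_{n-1}(\xi) \in (n-2)!\,\ZZ+6\ZZ.
\end{equation*}
By linearity this holds for all divisors, and $\boldsymbol{(i)}$ follows. If $n \geq 5$ these numbers are multiples of $6$. Then in \eqref{eq:RR} for $Z=Y$ every term other than $c_n$ is a multiple of $3$, which proves $\boldsymbol{(ii)}$.
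\end{proof}

We construct $Y$ as the strict transform of a hypersurface with an ordinary multiple point, and we control its cycles by the Lefschetz theorem. The same technique is used for divisor classes in \cite{PRS14}. In our case the strict transform becomes ample only after a flip.

\begin{proposition}\label{prop:construction}
For every $N \geq 1$ there are an $N$-divisible $n$-fold $Y$, a smooth rational curve $C \subset Y$ and a morphism $\psi \colon Y \to X$ onto a projective variety such that:
\begin{itemize}
\item[$\boldsymbol{(i)}$] $N_{C/Y} \cong \cO(-1)^{n-1}$, and $F \cdot C=1$ for some divisor $F$ on $Y$;
\item[$\boldsymbol{(ii)}$] $\psi$ contracts $C$ to a point $v$ and maps $Y \setminus C$ isomorphically onto $X \setminus \{v\}$;
\item[$\boldsymbol{(iii)}$] the analytic germ $(X,v)$ is the cone of Example \ref{ex:segre}. At each point of $C$, the variety $Y$ has local coordinates $(s,x_1, \ldots, x_{n-1})$ in which the rows of \eqref{eq:matrix} pull back to $x$ and $sx$, in some order.
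\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the ambient varieties.} Let $S \subset \PP^{n+1}$ be a very general hypersurface of degree $(n!\,N)^n$, with hyperplane class $H$. Fix a point $o \in S$, with ideal sheaf $\mathfrak{m}$ and local coordinates $x_1, \ldots, x_n$. Let $[u:t]$ be coordinates on $\PP^1$. We also write $t$ for $t/u$, and we put $s=1/t$. Define
\begin{equation*}
T=\mathrm{Proj}_S\, \cO_S[\mathfrak{m}u, \, t].
\end{equation*}
This is a projective variety, which coincides with $S \times \PP^1$ over $S \setminus \{o\}$. Near $o$ it is the closure in $S \times \PP^n$ of the set of points
\begin{equation*}
\big(x, \, [y_1: \cdots : y_n : w]\big)=\big(x, \, [x_1: \cdots : x_n : t]\big).
\end{equation*}
Let $v=(o, [0: \cdots :0:1]) \in T$. Consider the following two smooth varieties mapping to $T$.
\begin{itemize}
\item $T^-$ is the blow-up of $S \times \PP^1$ at the point $x=t=0$. Its exceptional divisor is $E \cong \PP^n$, and $F$ is the class of a fibre of $T^- \to \PP^1$. The fibre over $v$ is the strict transform $C$ of $\{o\} \times \PP^1$.
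\item $T^+=\PP(\cO(-G) \oplus \cO)$ is a $\PP^1$-bundle over the blow-up $\widetilde S$ of $S$ at $o$, where $G$ is the exceptional divisor. Its tautological class is $\zeta$. The fibre over $v$ is a subvariety $\Pi \cong \PP^{n-1}$.
\end{itemize}
On the chart $y_i \neq 0$ of $T$, the function $t=x_iw/y_i$ and the map $[x_1: \cdots :x_n]=[y_1: \cdots :y_n]$ are regular. It follows that
\begin{equation}\label{eq:flip}
T^- \setminus C \cong T \setminus \{v\} \cong T^+ \setminus \Pi.
\end{equation}

\medskip

\emph{Step 2: the hypersurface.} Let $a=((n-1)!\,N)^{n-1}$, take $b>a$, and put $L=(a-1)\zeta+bH-G$ on $T^+$. The direct image of $\cO(L)$ on $\widetilde S$ is the sum of the very ample line bundles $\cO(bH-iG)$ for $1 \leq i \leq a$, so $L$ is very ample. Since $a \geq 3$, the direct image of $\cO(K_{T^+}+L-bH)$ on $S$ has positive rank. So for $b \gg 0$ the divisor $L$ satisfies the hypothesis of Theorem \ref{thm:lefschetz}. Its sections are the forms
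\begin{equation}\label{eq:hypersurface}
\sum_{i=1}^a f_i\, u^{i-1}t^{a-i}, \qquad f_i \in H^0(S, \, \mathfrak{m}^i(b)).
\end{equation}
Choose a very general one. It defines a smooth irreducible divisor $Y^+ \subset T^+$, and also a divisor in $S \times \PP^1$ with multiplicity $a$ at $x=t=0$. Let $Y \subset T^-$ be the strict transform of the latter. Then \eqref{eq:flip} identifies $Y \setminus C$ with $Y^+ \setminus \Pi$. Let $X$ be the image of $Y$ in $T$ and let $\psi \colon Y \to X$ be the induced map.

Trivialize $\cO_S(b)$ near $o$ and choose the local coordinates so that $f_1=x_n$. The curve $C$ is covered by two charts of $T^-$, with coordinates $(s,x)$ and $(t,y)$, where $y=sx$. In these charts $Y$ has equations
\begin{equation}\label{eq:charts}
x_n+\sum_{i=2}^a f_i(x)s^{i-1}=0 \qquad \textrm{and} \qquad y_n+\sum_{i=2}^a t^{-i}f_i(ty)=0.
\end{equation}
Both sums vanish to order at least $2$ along $C$. Hence $Y$ contains $C$ and is smooth, with local coordinates $(s,x_1, \ldots, x_{n-1})$ and $(t,y_1, \ldots, y_{n-1})$ along $C$. This gives $\boldsymbol{(i)}$ and $\boldsymbol{(ii)}$.

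The maximal ideal of $\cO_{X,v}$ is generated by the $x_i$ and the $y_i$. Since $f_i \in \mathfrak{m}^i$, equations \eqref{eq:charts} show that $x_n$ and $y_n$ lie in its square. So the remaining $2n-2$ functions embed $(X,v)$ in the cone of Example \ref{ex:segre}. That cone is analytically irreducible of dimension $n$, so the embedding is an isomorphism of germs. This gives $\boldsymbol{(iii)}$.

\medskip

\emph{Step 3: divisibility.} By Theorem \ref{thm:lefschetz}, every integral Hodge class of degree at most $n$ on $S$ is an integer multiple of a power of $H$. The formulas for blow-ups and projective bundles then show that every integral Hodge class of degree at most $n$ on $T^+$ is a polynomial in $H,G,\zeta$ with integer coefficients. By Theorem \ref{thm:lefschetz} again, the same is true on $Y^+$.

Let $\alpha \in \mathrm{CH}^j(Y)$ and $\beta \in \mathrm{CH}^{n-j}(Y)$. By symmetry we may assume $2 \leq j \leq n/2$. The restriction of $\alpha$ to $Y \setminus C$ extends to a cycle on $Y^+$. Using \eqref{eq:flip}, we see that the cohomology class of $\alpha$ agrees on $Y \setminus C$ with an integer polynomial in the generators $H,F,E$ of $\mathrm{Pic}\,T^-$. The kernel of $H^{2j}(Y, \ZZ) \to H^{2j}(Y \setminus C, \ZZ)$ is a quotient of $H_{2n-2j}(C, \ZZ)=0$, so the two classes agree on $Y$. As $HE=FE=F^2=0$, the class of $\alpha$ is an integer combination of $H^j$, $H^{j-1}F$ and $E^j$.

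The numbers $H^j \cdot \beta$ and $H^{j-1}F \cdot \beta$ are the degrees of the push-forwards to $S$ of $\beta$ and $F \cdot \beta$. These are cycles of dimension $j$ and $j-1 \geq 1$, so both numbers are divisible by $N$ by Theorem \ref{thm:kollar}. Up to sign, $E^j \cdot \beta$ is the degree of a cycle of dimension $j-1$ on the hypersurface $E \cap Y \subset \PP^n$. The equation of this hypersurface is the leading term of \eqref{eq:hypersurface} at $x=t=0$, which is a very general form of degree $a$ vanishing at $[0: \cdots :0:1]$. Thus $E \cap Y$ is projectively equivalent to a very general hypersurface of degree $a$. Theorem \ref{thm:kollar}, with $r=n-1$, shows that $N$ divides $E^j \cdot \beta$ too.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\psi \colon Y \to X$ be as in Proposition \ref{prop:construction}. Suppose that $X$ is embedded in a smooth variety $M$ of dimension $m$, and put $\xi=\psi^*T_M-T_Y \in K^0(Y)$. If $m=2n-2$, then $c_{n-1}(\xi)=[C]$. If $m=2n-1$, then $c_n(\xi)$ has degree $-2$.
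\end{proposition}

\begin{proof}
Let $\pi \colon R=\PP(\Omega_Y) \to Y$ be the bundle of tangent directions, which has dimension $2n-1$. The differential of $Y \to M$ defines a section of $\cV=\pi^*\psi^*T_M \otimes \cO_R(1)$. By the definition of Segre classes,
\begin{equation*}
\pi_*c_m(\cV)=c_{m-n+1}(\xi).
\end{equation*}
The zero scheme of the section is cut out by the image of $\psi^*\Omega_X \to \Omega_Y$. Away from $C$ this map is surjective. Along $C$ its image is locally generated by the forms $dx_i$ and $d(sx_i)$, equivalently by $dx_i$ and $x_i\,ds$. Hence the zero scheme is the reduced curve $C' \cong C$ of directions tangent to $C$. If $m=2n-2$ it has the expected codimension, and the first claim follows.

If $m=2n-1$, the excess intersection formula \cite[Sections 6.3 and 14.1]{Fu98} gives
\begin{equation*}
\deg c_m(\cV)=\deg \cV|_{C'}-\deg N_{C'/R}.
\end{equation*}
The bundle $\psi^*T_M$ is trivial on $C$ and $\cO_R(-1)|_{C'}=T_C$, so $\deg \cV|_{C'}=-2(2n-1)$. The bundle $N_{C'/R}$ is an extension of $N_{C/Y} \cong \cO(-1)^{n-1}$ by $\mathcal{H}om(T_C, N_{C/Y}) \cong \cO(-3)^{n-1}$, so it has degree $-4(n-1)$. The difference is $-2$.
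\end{proof}

We can now complete the proof of Theorem C.

\begin{theorem}\label{thm:examples}
Take $N$ as in Lemma \ref{lem:RR} and $X$ as in Proposition \ref{prop:construction}. Then $\nu(X)>e(X)=2n-2$, and $\nu(X)=2n$ if $n \geq 5$.
\end{theorem}

\begin{proof}
The only singular point of $X$ is $v$, and $e(X)=2n-2$ by Example \ref{ex:segre}. By Proposition \ref{prop:obstruction}, an embedding in dimension $2n-2$ would give $F \cdot c_{n-1}(\xi)=F \cdot C=1$, contradicting part $\boldsymbol{(i)}$ of Lemma \ref{lem:RR}. For $n \geq 5$, an embedding in dimension $2n-1$ would give $\deg c_n(\xi)=-2$, contradicting part $\boldsymbol{(ii)}$. Finally, $\nu(X) \leq 2n$ by \eqref{eq:AK}.
\end{proof}

By Theorem A, these varieties do not embed in any complex manifold of dimension less than $\nu(X)$ either.

\end{document}
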